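\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\Sing}{\mathscr S}
\newcommand{\V}{\mathscr V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\HC}{{\rm HC}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\defn}[1]{\medskip\noindent{\sc #1:}}

\begin{document}

\title[Measures of maximal entropy without symbolic dynamics]
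{Measures of maximal entropy in homoclinic classes,\\ without symbolic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lima, Obata and Poletti proved that a homoclinic class of a $C^{1+}$ map with
singularities contains at most one adapted hyperbolic measure of maximal entropy,
that this measure is Bernoulli up to a period, and that its support is the whole
class. We give a short proof that uses neither Markov partitions nor countable
Markov shifts. All three conclusions come from one fact: joining the past of a
maximizing measure to the future of another gives a measure that is not singular
with respect to their sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The invariant measures of largest entropy describe the most complex part of a
dynamical system, and it is a classical problem to decide when there is only one of
them. For uniformly hyperbolic systems there are two standard methods. One codes the
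dynamics by a Markov shift. The other, due to Bowen \cite{Bow74}, counts orbit
segments.

For general non-uniformly hyperbolic systems, the known criterion comes from the
first method. Starting from the coding of Sarig \cite{Sar13}, Buzzi, Crovisier and
Sarig showed that homoclinically related hyperbolic measures of maximal entropy of a
surface diffeomorphism are equal \cite{BCS22}. Lima, Obata and Poletti \cite{LOP}
extended this to non-invertible maps with singularities in any dimension, and applied
it to dispersing billiards, to several classes of endomorphisms and to Viana maps.
Their proof takes the countable Markov partition constructed in \cite{ALP24}, finds
an irreducible component that codes the homoclinic class, and then applies the
theory of countable Markov shifts \cite{Gur70,BS03,Sar11}.

The goal of this paper is to prove their criterion by counting. Let $f:M\to M$ be a
map, and let $\Sing$ be the closed set formed by its discontinuities and critical
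points. Conditions (A1)--(A7) of \cite{LOP} ask that the geometry of $M$ and the
derivative of $f$ degenerate at most polynomially near $\Sing$. The
\emph{homoclinic class} of an ergodic adapted hyperbolic measure is the set of
ergodic adapted hyperbolic measures homoclinically related to it. These notions are
recalled in Section~\ref{s.prelim}.

\begin{ltheorem}\label{t.main}
Let $M$ be a smooth Riemannian manifold of finite diameter, with or without
boundary. Suppose that $f:M\to M$ is $C^{1+}$ off $\Sing$ and satisfies
{\rm (A1)--(A7)}. Let $\cH$ be the homoclinic class of an ergodic adapted hyperbolic
measure $\mu$, and let $h=\sup_{\nu\in\cH}h_\nu(f)$. Then:
\begin{enumerate}[{\rm (1)}]
\item At most one measure $\nu\in\cH$ has entropy $h$.
\item The lift of such a measure to the natural extension has support $\HC(\cO)$,
for every hyperbolic periodic orbit $\cO$ homoclinically related to $\mu$.
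\item This lift is isomorphic to the product of a Bernoulli shift and a finite
rotation.
\end{enumerate}
\end{ltheorem}

A measure of maximal entropy for $f$ that lies in $\cH$ has entropy $h$, so this
statement contains \cite[Theorem A]{LOP}.

\subsection{Method of proof}

Fix a Pesin chart that is used with positive frequency by a measure $\nu\in\cH$.
Each return to this chart after $n$ iterates determines a hyperbolic branch of
$f^n$, which we call a \emph{loop}. The proof has three steps.

\begin{enumerate}[(i)]
\item Distinct loops of length $n$ are disjoint, so they generate a horseshoe.
Hence there are at most $e^{nh}$ of them.
\item If $h_\nu(f)=h$, then the loops of mass much larger than $e^{-nh}$ have small
total mass, uniformly in $n$. This follows from (i) and Abramov's formula for
$f^n$.
\item Let $\nu_1,\nu_2\in\cH$ have entropy $h$. Join the past of a random
$\nu_1$--orbit to the future of an independent $\nu_2$--orbit. If the law of the
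result were singular with respect to $\nu_1+\nu_2$, the time of the junction could
be detected from the orbit. By (ii), each of many well separated junction times
would then produce its own family of ${\rm const}\cdot e^{nh}$ loops. This
contradicts (i).
\end{enumerate}

The three parts of Theorem~\ref{t.main} are consequences of (iii). We only ever
compare branches that have the same length and the same end charts. For this reason
we need no control on the ways in which different sequences of charts can shadow one
orbit, which is the difficult part of \cite{Sar13,ALP24}.

Apart from textbook ergodic theory, parts (1) and (2) use only the Oseledets--Pesin
reduction theorem for linear cocycles. Part (3) also uses Ornstein's theory, as does
the original proof. No result of \cite{LOP,ALP24,BCS22} is used. We do not recover
the coding theorems of those papers, which have other applications.

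\subsection{Related work}

Playing a uniform upper count against a lower count on sets of positive measure is
the scheme of Bowen \cite{Bow74}, developed for non-uniform specification by
Climenhaga and Thompson \cite{CT16}. Gaining entropy from the position of a junction
is the idea of Landau's argument against the coexistence of phases in dimension one
\cite{LL80}. The closest recent work is that of Lin and Tian \cite{LT26}, who prove
that a transitive $C^{1+}$ surface diffeomorphism with positive entropy has at most
one measure of maximal entropy. They also tell itineraries apart by the statistics
of two measures, and compare their entropy with a horseshoe bound, which they obtain
from a crossing property on the surface.

Our geometric tools are variants of known ones, and we include their proofs.
Horseshoes made of returns to a Pesin chart go back to Katok \cite{Kat80}.
Concatenation of hyperbolic branches is used by Climenhaga, Luzzatto and Pesin
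\cite{CLP22}. We describe branches by cross maps, as Shilnikov did and as in the
implicit representation of Palis and Yoccoz \cite{PY09}. The passage to countably
many charts is an elementary form of the coarse graining in \cite{Sar13}. The
criterion for the Bernoulli property is due to Berbee \cite{Ber86}.

\subsection{Organization of the paper}

Section~\ref{s.prelim} fixes the setting. Section~\ref{s.branches} defines branches
and expresses the homoclinic relation in terms of them. Section~\ref{s.splices}
carries out steps (i)--(iii), and Section~\ref{s.proof} deduces
Theorem~\ref{t.main}. Appendix~\ref{s.appendix} proves the case of Berbee's
criterion that we use.

\section{Preliminaries}\label{s.prelim}

\subsection{Assumptions on the map}

For $p\in M$ let
$$
\rho(p)=\min\{\tfrac12,\,d(p,\Sing),\,d(f(p),\Sing)\}.
$$
Conditions (A1)--(A7) are listed in \cite[Section 3.1]{LOP}. We use only the
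following part of them. The set $M\setminus\Sing$ has no boundary points of $M$, and
$f$ is a $C^1$ local diffeomorphism on it. There are $a,\mathfrak K>1$ and
$\beta\in(0,1]$ such that, whenever $\rho=\rho(p)>0$:
\begin{enumerate}[$\circ$]
\item At $p$ and at $f(p)$ the injectivity radius is at least $2\rho^a$. On the
balls of this radius, the derivatives of the exponential map and of its inverse have
norm at most $2$ and Lipschitz constant at most $2\rho^{-a}$.
\item On $B(p,2\rho^a)$ the derivative $df$ has norm at most $\rho^{-a}$ and
$\beta$--H\"older constant at most $\mathfrak K$. Also
$\|(df_p)^{-1}\|\le\rho^{-a}$.
\end{enumerate}
Derivatives at nearby points are compared by parallel transport. The first item
comes from (A1)--(A3), and the second from (A5)--(A7).

Put $r(p)=\rho(p)^b$, with $b$ a large constant. Then
$g_p=\exp_{f(p)}^{-1}\circ f\circ\exp_p$ is defined on the ball of radius $r(p)$ in
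$T_pM$, and the chain rule gives
\begin{equation}\label{e.reg}
\sup_{B(p,r(p))}\|df\|\le \frac1{r(p)},\qquad
\|(df_p)^{-1}\|\le \frac1{r(p)},\qquad
\text{H\"ol}_\beta(dg_p)\le \frac1{r(p)}.
\end{equation}

\defn{Adapted and hyperbolic measures} An invariant probability measure $\nu$ is
\emph{adapted} if $\log\rho\in L^1(\nu)$. For $\Sing\neq\emptyset$ this means that
$\log d(\cdot,\Sing)\in L^1(\nu)$. By \eqref{e.reg}, an adapted measure has Lyapunov
exponents. It is \emph{hyperbolic} if none of them vanishes.

\subsection{Natural extension}

Let $\wh M$ be the set of full orbits $x=(x_n)_{n\in\Z}$ of $f$, with the distance
$\wh d(x,y)=\sup_{n\le0}2^nd(x_n,y_n)$, and let $T$ be the left shift. The orbits
that avoid $\Sing$ form a Polish space $X\subset\wh M$, on which $T$ is a
homeomorphism. An adapted measure has a unique $T$--invariant lift, which is carried
by $X$. Lifting preserves entropy and ergodicity, and we denote a measure and its
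lift by the same letter. We write $\mathbb P$ for the set of ergodic adapted
hyperbolic measures.

\subsection{Homoclinic relation of measures}

Let $\nu\in\mathbb P$ have $d_s$ negative and $d_u$ positive exponents. We call
$d_s$ its \emph{index}. Almost every $x$ has Pesin local manifolds $W^s(x)$ and
$W^u(x)$, which are $C^1$ discs through $x_0$ of dimensions $d_s$ and $d_u$. We
construct them in Section~\ref{ss.charts}. Up to their size, the stable ones are
characterized by two properties.
\begin{enumerate}
\item[(W1)] The forward orbits of the points of $W^s(x)$ avoid $\Sing$ and approach
$(x_n)$ with a common exponential bound.
\item[(W2)] If a forward orbit $(z_n)$ approaches $(x_n)$ exponentially fast, then
$z_n\in W^s(T^nx)$ for all $n\ge n_0$, where $n_0$ depends only on $x$ and on the
exponential bound.
\end{enumerate}
The same holds for $W^u(x)$ and backward orbits, which in (W1) are taken along the
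inverse branches determined by $x$.

\defn{Global invariant sets} The set $\V^s(x)$ consists of the $z\in X$ such that
$d(z_n,x_n)\to0$ exponentially fast as $n\to+\infty$. For such $z$, let
$E^s_z=(df^n_{z_0})^{-1}T_{z_n}W^s(T^nx)$, with $n$ large. Define $\V^u(x)$ and
$E^u_z$ in the same way, using negative times. We write
$z\in\V^u(x)\pitchfork\V^s(y)$ if $z$ lies in both sets and
$E^u_z+E^s_z=T_{z_0}M$.

\medskip
Property (W2) has the following consequence, and a similar one for $E^u_z$.
\begin{enumerate}
\item[(W3)] Let $z\in\V^s(x)$. If the forward images of a $d_s$--dimensional $C^1$
disc through $z_0$ avoid $\Sing$ and shrink exponentially, then the disc is tangent
to $E^s_z$.
\end{enumerate}
In particular, the definitions do not depend on the choice of local manifolds, and
they agree with those of \cite[Section 4.1]{LOP} on $X$.

\defn{Homoclinic relation} For $\nu_1,\nu_2\in\mathbb P$, write $\nu_1\preceq\nu_2$
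if there are sets $A_i$ with $\nu_i(A_i)>0$ such that
$\V^u(x)\pitchfork\V^s(y)\ne\emptyset$ for all $x\in A_1$ and $y\in A_2$. The
measures are \emph{homoclinically related} if $\nu_1\preceq\nu_2$ and
$\nu_2\preceq\nu_1$. In that case they have the same index, by counting dimensions.

\defn{Homoclinic class of a periodic orbit} We identify a hyperbolic periodic orbit
$\cO\subset X$ with its invariant measure. The set $\HC(\cO)$ is the closure in
$\wh M$ of $\bigcup_{x,y\in\cO}\V^u(x)\pitchfork\V^s(y)$.

\section{Hyperbolic branches}\label{s.branches}

From now on $d_s$ and $d_u$ are fixed. Let $R=D^s\times D^u$ be the product of the
closed Euclidean unit balls of $\R^{d_s}$ and $\R^{d_u}$, with the norm
$|(s,u)|=\max\{|s|,|u|\}$. Either ball may be a point.

\subsection{Branches and chains}

A \emph{chart} is a $C^1$ embedding $\Psi$ of a neighborhood of $R$ into
$M\setminus\Sing$, with $\|d\Psi\|\le1$ on $R$. A \emph{segment} of length $n\geq1$
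is a sequence $(z_0,\dots,z_n)$ in $M\setminus\Sing$ with $z_{i+1}=f(z_i)$.

\defn{Branch} A set $w$ of segments of length $n$ is a \emph{branch} from $\Psi$ to
$\Psi'$ if there is a $C^1$ map $G=(G^s,G^u):R\to{\rm int}\,R$, with $\|dG\|<1$,
such that $w$ consists of one segment for each $(s,u')\in R$, with endpoints
$$
z_0=\Psi\big(s,G^u(s,u')\big),\qquad z_n=\Psi'\big(G^s(s,u'),u'\big).
$$
We call $G$ the \emph{cross map} of $w$. A branch from $\Psi$ to itself is a
\emph{loop} at $\Psi$.

\begin{lemma}\label{l.disjoint}
Two branches from $\Psi$ to $\Psi'$ of the same length are equal or disjoint.
\end{lemma}

\begin{proof}
Let $G,\widetilde G$ be their cross maps. If the branches share a segment, the
closed set $\{G^u=\widetilde G^u\}\subset R$ is nonempty. Near each point
$(s,G^u(s,u'))$, the map $F=(F^s,F^u)=\Psi'^{-1}\circ f^n\circ\Psi$ is defined and
$C^1$. We have
\begin{equation}\label{e.inverse}
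F^u\big(s,G^u(s,u')\big)=u',\qquad\text{hence}\qquad
\partial_uF^u\cdot\partial_{u'}G^u={\rm Id}.
\end{equation}
By the implicit function theorem, the solution $u$ of $F^u(s,u)=u'$ is locally
unique. So $\{G^u=\widetilde G^u\}$ is also open, and therefore equals $R$.
\end{proof}

\defn{Chain} A \emph{chain} is a sequence $(w_i)_{m\le i<n}$, where
$-\infty\le m<n\le+\infty$ and $w_i$ is a branch from $\Psi_i$ to $\Psi_{i+1}$,
whose cross maps satisfy $\|dG_i\|\le\lambda$ for a common $\lambda<1$. An orbit
\emph{follows} the chain if it is made of one segment from each $w_i$, placed end to
end.

\medskip
Write $\Psi_i(v_i)$, with $v_i=(s_i,u_i)\in R$, for the successive endpoints of
these segments. The orbits that follow the chain correspond exactly to the solutions
of
\begin{equation}\label{e.chain}
(s_{i+1},u_i)=G_i(s_i,u_{i+1}),\qquad m\le i<n.
\end{equation}
The \emph{boundary data} $t$ of a solution consist of $s_m$, if $m$ is finite, and
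of $u_n$, if $n$ is finite.

\begin{lemma}\label{l.chain}
Every chain has the following properties.
\begin{enumerate}[{\rm (1)}]
\item For each choice of boundary data, exactly one orbit follows the chain. In
particular, a bi-infinite chain is followed by a unique orbit.
\item Two solutions $v,v'$ with boundary data $t,t'$ satisfy
$$
|v_i-v_i'|\le\lambda^{\min\{i-m,\,n-i\}}|t-t'|\le2\lambda^{\min\{i-m,\,n-i\}}.
$$
\item If the chain is finite, the orbits that follow it form a branch, denoted by
$w_m\cdots w_{n-1}$. Its cross map $G_{m,n}$ satisfies $\|dG_{m,n}\|\le\lambda$.
\item If $m=-\infty$ and $n=0$, write the solutions as $s_0=\gamma^u(u_0)$. Then
$G^s_{-k,0}(s,u)\to\gamma^u(u)$ in $C^1(R)$ as $k\to\infty$. If $m=0$ and
$n=+\infty$, write them as $u_0=\gamma^s(s_0)$. Then
$G^u_{0,k}(s,u)\to\gamma^s(s)$ in $C^1(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed boundary data, the right side of \eqref{e.chain} is a
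$\lambda$--contraction of the unknowns $(s_{i+1},u_i)_{m\le i<n}$ in the supremum
distance. This proves (1).

The distance $U$ between the unknowns of two solutions satisfies
$U\le\lambda\max\{U,|t-t'|\}$, so $U\le\lambda|t-t'|$. For a finite chain the fixed
point is a $C^1$ function of $t$, and (3) follows with $G_{m,n}(t)=(s_n,u_m)$.

Let $\delta_i=|v_i-v_i'|\le|t-t'|$. For $m<i<n$, equation \eqref{e.chain} gives
$\delta_i\le\lambda\max\{\delta_{i-1},\delta_i,\delta_{i+1}\}$, and so
$\delta_i\le\lambda\max\{\delta_{i-1},\delta_{i+1}\}$. Iterating this proves (2).

For (4), take $k_j\to\infty$ and $t_j\to(s,u)$ in $R$. Let $v^j$ be the solution on
$[-k_j,0]$ with data $t_j$. Any coordinatewise limit of the $v^j$ solves the infinite
system with $u_0=u$, so $v^j$ converges to its unique solution $v$. The derivatives
of $v^j$ with respect to the data, in a fixed direction $(\dot s,\dot u)$, are
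bounded. Any coordinatewise limit of them is a bounded solution of the linearization
of \eqref{e.chain} along $v$, with $\dot u_0=\dot u$. This solution is also unique,
by contraction. Hence $G^s_{-k_j,0}(t_j)$ and $dG^s_{-k_j,0}(t_j)$ converge to limits
that depend only on $u$. Since $R$ is compact and the sequences $k_j,t_j$ are
arbitrary, the convergence is uniform. The other case is symmetric.
\end{proof}

The images under $\Psi_0$ of the graphs of $\gamma^u$ and $\gamma^s$ are the
\emph{unstable} and \emph{stable discs} of the chain. The two halves of a
bi-infinite chain have transverse discs, because
$\|d\gamma^u\|,\|d\gamma^s\|\le\lambda<1$.

We also record a \emph{cancellation rule}: a product $w_m\cdots w_{n-1}$ determines
its factors, once their lengths and end charts are given. Indeed, a segment of the
product restricts to a segment of each factor, and Lemma~\ref{l.disjoint} applies.

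\subsection{Pesin charts}\label{ss.charts}

A positive measurable function $\psi$ is \emph{tempered} if
$\frac1n\log\psi(T^nx)\to0$ almost everywhere as $n\to\pm\infty$. For an adapted
measure, $x\mapsto r(x_0)$ is tempered by the ergodic theorem.

\begin{lemma}\label{l.charts}
Let $\nu\in\mathbb P$ have index $d_s$. There are $\lambda<1$, a tempered function
$r'$, and charts $\Psi_x$, defined on an invariant set of full measure, such that:
\begin{enumerate}
\item[{\rm (P1)}] The map $x\mapsto\Psi_x$ is measurable and takes countably many
values.
\item[{\rm (P2)}] $B(x_0,r'(x))\subset\Psi_x(R)\subset B(x_0,r(x_0))$.
\item[{\rm (P3)}] The segments $(p,f(p))\in\Psi_x(R)\times\Psi_{Tx}(R)$ form a
branch $w(x)$ from $\Psi_x$ to $\Psi_{Tx}$, whose cross map satisfies
$\|dG\|\le\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\log\|df^{\pm1}\|\in L^1(\nu)$, so the Oseledets--Pesin reduction theorem
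\cite[Theorem S.2.10]{KM95} applies. It gives $\chi>0$ and measurable linear
isomorphisms $C(x):\R^{d_s}\times\R^{d_u}\to T_{x_0}M$, with $\|C^{\pm1}\|$
tempered, such that $C(Tx)^{-1}df_{x_0}C(x)$ is block diagonal, and its first block
and the inverse of its second block have norm at most $e^{-\chi}$. Fix $\ve>0$ such
that $\lambda:=e^{\ve-\chi}+\ve<1$. Choose a tempered function $q$ so small that
$$
q(x)\|C(x)\|<r(x_0),\qquad
e^\ve\|C(Tx)^{-1}\|\,\|C(x)\|^{1+\beta}q(x)^\beta<\ve\, r(x_0).
$$
Replacing $q(x)$ by $\inf_ne^{\ve|n|}q(T^nx)$, which is again tempered, we may assume
that $e^{-\ve}\le q(Tx)/q(x)\le e^\ve$.

Put $L(x)=q(x)C(x)$ and $\Psi_x=\exp_{x_0}\circ L(x)$. This is a chart, and (P2)
holds with $r'=q/(2\|C^{-1}\|)$. By \eqref{e.reg}, the map
$F=L(Tx)^{-1}\circ g_{x_0}\circ L(x)$, which represents $f$ in these charts, has the
form
\begin{equation}\label{e.pesin}
F(s,u)=(A^ss,A^uu)+\phi(s,u),\qquad |\phi|<\ve\text{ and }\|d\phi\|<\ve\text{ on }R,
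\end{equation}
where $\|A^s\|,\|(A^u)^{-1}\|\le e^{\ve-\chi}$.

Since $R$ is compact, these properties persist, with the same $r',A^s,A^u$, when the
frames $(x_0,L(x))$ and $(x_1,L(Tx))$ are moved in the frame bundle of $M$ by less
than some measurable $\delta(x)>0$. Fix a dense sequence of frames, and replace the
frame of each $x$ by the first term within distance
$\min\{\delta(x),\delta(T^{-1}x)\}$. Now (P1) holds as well.

Given $(s,u')\in R$, the equation $F(s,u)=(s',u')$ reads
$$
(s',u)=\Big(A^ss+\phi^s(s,u),\ (A^u)^{-1}\big[u'-\phi^u(s,u)\big]\Big).
$$
By \eqref{e.pesin}, the right side has norm at most $\lambda$ and is
$\lambda$--Lipschitz in $(s,u,u')$. So the equation has a unique solution
$(s',u)=G(s,u')$ in $R$, and $G$ is $C^1$ with $|G|,\|dG\|\le\lambda$. This proves
(P3).
\end{proof}

The orbit $x$ follows the chain $(w(T^ix))_{i\in\Z}$. The stable and unstable discs
of this chain satisfy (W1) by Lemma~\ref{l.chain}(2), and (W2) by (P2) and (P3). We
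take them as $W^s(x)$ and $W^u(x)$. We also write
$$
w^n(x)=w(x)\,w(Tx)\cdots w(T^{n-1}x).
$$

\defn{Base} For each $\nu$ we fix charts as in Lemma~\ref{l.charts}. By (P1), we can
also fix a chart $\Psi$ such that $\Lambda=\{x:\Psi_x=\Psi\}$ has positive measure.
The pair $(\Psi,\Lambda)$ is the \emph{base} of $\nu$. We discard a null set, so that
every remaining orbit visits $\Lambda$ infinitely often in both time directions, and
we call these orbits \emph{typical}. If $x\in\Lambda\cap T^{-n}\Lambda$, then
$w^n(x)$ is a loop at $\Psi$.

\subsection{Branches and the homoclinic relation}

Let $\nu_1,\nu_2\in\mathbb P$ have index $d_s$ and bases $(\Psi_1,\Lambda_1)$ and
$(\Psi_2,\Lambda_2)$. The next statement is a form of the inclination lemma.

\begin{lemma}\label{l.inclination}
Let $x$ be typical for $\nu_1$, let $y$ be typical for $\nu_2$, and let
$z\in\V^u(x)\pitchfork\V^s(y)$. For all $k\ge1$ and $\ve>0$, there are $m,n>k$ and a
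branch from $\Psi_1$ to $\Psi_2$ of length $m+n$ whose segments
$(z'_{-m},\dots,z'_n)$ all satisfy $d(z_i',z_i)<\ve$ for $|i|\le k$.
\end{lemma}

\begin{proof}
After increasing $k$, we have $z_{-k}\in W^u(T^{-k}x)$ and $z_k\in W^s(T^ky)$. Write
$$
z_{-k}=\Psi_{T^{-k}x}(\gamma^u(u_*),u_*),\qquad z_k=\Psi_{T^ky}(s_*,\gamma^s(s_*)).
$$
By (P2), we may assume that $(s_*,u_*)\in{\rm int}\,R$. Let
$F=\Psi_{T^ky}^{-1}\circ f^{2k}\circ\Psi_{T^{-k}x}$, which is defined near
$(\gamma^u(u_*),u_*)$. Transversality means that $(s_*,u_*)$ is a nondegenerate
solution of the equation
$F(\gamma^u(\bar u),\bar u)=(\bar s,\gamma^s(\bar s))$ in the unknown
$(\bar s,\bar u)$.

Let $G_m$ and $H_n$ be the cross maps of $w^{m-k}(T^{-m}x)$ and $w^{n-k}(T^ky)$. For
$(s,u)\in R$, consider the equation
$$
F\big(G_m^s(s,\bar u),\bar u\big)=\big(\bar s,H_n^u(\bar s,u)\big).
$$
It says that $f^{2k}$ takes the end of a segment of the first branch to the start of
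a segment of the second. By Lemma~\ref{l.chain}(4), it converges in the $C^1$ sense
to the previous equation as $m,n\to\infty$. By the implicit function theorem, for
large $m,n$ it has a solution $(\bar s,\bar u)$ that is a $C^1$ function of
$(s,u)\in R$, and this function tends in $C^1(R)$ to the constant $(s_*,u_*)$. Hence,
for large $m,n$, the resulting segments are $\ve$--close to $z$ at the times
$|i|\le k$, avoid $\Sing$, and form a branch with cross map
$(s,u)\mapsto(H_n^s(\bar s,u),G_m^u(s,\bar u))$. It remains to choose $m,n$ with
$T^{-m}x\in\Lambda_1$ and $T^ny\in\Lambda_2$.
\end{proof}

\defn{Splice} Let $w$ be a branch of length $\ell$ from $\Psi_1$ to $\Psi_2$. The
\emph{splice} of $x\in\Lambda_1$ and $y\in\Lambda_2$ through $w$ is the orbit
$[x,y]\in X$ that follows the chain
$$
\dots,\ w(T^{-2}x),\ w(T^{-1}x),\ w,\ w(y),\ w(Ty),\ \dots
$$
with $w$ occupying the times $0,\dots,\ell$.

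\medskip
By (P1) and Lemma~\ref{l.chain}(2), the orbit $z=[x,y]$ depends measurably on
$(x,y)$, and there is $\lambda<1$, independent of $(x,y)$, such that
\begin{equation}\label{e.splice}
d(z_{-i},x_{-i})\le2\lambda^i\quad\text{and}\quad
d(z_{\ell+i},y_i)\le2\lambda^i\qquad\text{for all }i\ge0.
\end{equation}
The stable and unstable discs of the chain are transverse, and by (W3) they are
tangent to $E^s_z$ and $E^u_z$. Therefore
\begin{equation}\label{e.transverse}
[x,y]\in\V^u(x)\pitchfork\V^s(T^{-\ell}y).
\end{equation}

\begin{corollary}\label{c.relation}
We have $\nu_1\preceq\nu_2$ if and only if there is a branch from $\Psi_1$ to
$\Psi_2$. In particular, the homoclinic relation is transitive.
\end{corollary}

\begin{proof}
The two implications are Lemma~\ref{l.inclination} and \eqref{e.transverse}.
Transitivity holds because a product of branches is a branch.
\end{proof}

\section{Splices of measures of maximal entropy}\label{s.splices}

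Let $\cH$ and $h$ be as in Theorem~\ref{t.main}, and let $d_s$ be the index of
$\mu$. This section proves the following result.

\begin{theorem}\label{t.splice}
Let $\nu_1,\nu_2\in\cH$, possibly equal, have entropy $h$ and bases
$(\Psi_1,\Lambda_1)$ and $(\Psi_2,\Lambda_2)$. Let $w$ be a branch from $\Psi_1$ to
$\Psi_2$, and let $\omega_w$ be the image of
$\nu_1|_{\Lambda_1}\times\nu_2|_{\Lambda_2}$ under the splice through $w$. Then
$\omega_w$ is not singular with respect to $\nu_1+\nu_2$.
\end{theorem}

In the next two subsections, $\nu\in\cH$ is a measure with base $(\Psi,\Lambda)$,
and all loops are loops at $\Psi$.

\subsection{The number of loops}

\begin{proposition}\label{p.upper}
For every $n\ge1$, there are at most $e^{nh}$ loops of length $n$.
\end{proposition}

\begin{proof}
Let $w_1,\dots,w_N$ be distinct loops of length $n$. For
$\underline j\in\{1,\dots,N\}^{\Z}$, let $\pi(\underline j)\in X$ be the orbit that
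follows $(w_{j_i})_{i\in\Z}$, with $w_{j_0}$ starting at time $0$. The map $\pi$ is
continuous by Lemma~\ref{l.chain}(2), is injective by Lemma~\ref{l.disjoint}, and
conjugates the shift to $T^n$. Let $\eta_0$ be the image of the uniform Bernoulli
measure. Then $\eta=\frac1n\sum_{i=0}^{n-1}T^i_*\eta_0$ is ergodic and has entropy
$\frac1n\log N$. It suffices to show that $\eta\in\cH$.

The segments of $w_1,\dots,w_N$ lie in a compact subset of $M\setminus\Sing$. So
$\eta$ is adapted, and $df^{\pm1}$ is bounded along them. By
Lemma~\ref{l.chain}(2), the stable discs of the chains above and their tangent
vectors contract exponentially in the future, and the unstable ones do so in the
past. So $\eta$ is hyperbolic of index $d_s$.

Let $x\in\Lambda$, and let $y=\pi(\underline j)$ be typical for $\eta$. Exactly as in
\eqref{e.transverse}, the orbit that follows
$\dots,w(T^{-2}x),w(T^{-1}x),w_{j_0},w_{j_1},\dots$ lies in
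$\V^u(x)\pitchfork\V^s(y)$. Thus $\nu\preceq\eta$. Exchanging past and future gives
$\eta\preceq\nu$. By Corollary~\ref{c.relation}, $\eta\in\cH$.
\end{proof}

\subsection{The mass of loops}

Fix $n\ge1$. Let $\tau$ be the first return time to $\Lambda$ under $T^n$, and let
$Y=\bigcup_{k\in\Z}T^{kn}\Lambda$. By Kac's formula,
$\int_\Lambda\tau\,d\nu=\nu(Y)$.

\begin{lemma}\label{l.entropy}
If $\alpha\ge0$ is a function on the set of loops with $\sum_w\alpha(w)\le1$, then
$$
n\,h_\nu(f)\,\nu(Y)\le-\int_\Lambda\log\alpha\big(w^{n\tau(x)}(x)\big)\,d\nu(x).
$$
\end{lemma}

\begin{proof}
The map $T^n$ has finitely many ergodic components. They are permuted cyclically by
$T$, so each has entropy $nh_\nu(f)$. By Abramov's formula, the first return map of
$T^n$ to $\Lambda$, with the measure $\nu_\Lambda=\nu(\,\cdot\,|\Lambda)$, has
entropy $nh_\nu(f)\nu(Y)/\nu(\Lambda)$.

Let $\xi$ be the countable partition of $\Lambda$ according to the loop
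$w^{n\tau(x)}(x)$. The successive loops of a point form a bi-infinite chain, which
determines the point by Lemma~\ref{l.chain}(1). So $\xi$ is a generator for the
return map, whose entropy is therefore at most $H_{\nu_\Lambda}(\xi)$. By Jensen's
inequality,
$H_{\nu_\Lambda}(\xi)\le-\int\log\alpha(w^{n\tau(x)}(x))\,d\nu_\Lambda(x)$.
\end{proof}

We apply the lemma with two choices of $\alpha$. The first gives a crude form of
Ruelle's inequality. It serves only to exclude infinite entropy.

\begin{corollary}\label{c.finite}
We have $h_\nu(f)\le d_u\int|\log r|\,d\nu<\infty$.
\end{corollary}

\begin{proof}
For a loop $w$ with cross map $G$, let $\vol(w)$ be the normalized volume of
$G^u(\{0\}\times D^u)$ in $D^u$. By Lemma~\ref{l.disjoint}, these sets are disjoint
for distinct loops of the same length. So we may take $\alpha(w)=2^{-k}\vol(w)$ for
loops of length $kn$, $k\geq1$, and $\alpha=0$ for other loops. By \eqref{e.inverse},
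(P2) and \eqref{e.reg}, there is $C_0\ge1$, depending only on $\Psi$, such that
$$
\vol\big(w^{n\tau(x)}(x)\big)\ge\Big(C_0^{-1}\prod_{0\le i<n\tau(x)}r(x_i)\Big)^{d_u}.
$$
Lemma~\ref{l.entropy} and Kac's formula give
$nh_\nu(f)\le\log(2C_0^{d_u})+nd_u\int|\log r|\,d\nu$. Divide by $n$ and let
$n\to\infty$.
\end{proof}

\defn{Heavy and light loops} The \emph{mass} of a loop $w$ of length $n$ is
$\nu\{x\in\Lambda\cap T^{-n}\Lambda:w^n(x)=w\}$. Given $K>1$, the loop is
\emph{heavy} if its mass exceeds $Ke^{-nh}$, and \emph{light} otherwise.

\begin{proposition}\label{p.heavy}
If $h_\nu(f)=h$, then for every $n\geq1$ the heavy loops of length $n$ have total
mass at most $\log3/\log K$.
\end{proposition}

\begin{proof}
By Corollary~\ref{c.finite}, $h<\infty$. Give each loop of length $kn$, $k\ge1$, the
weight $3^{-k}e^{-knh}$, and give other loops weight zero. Then multiply by $K$ the
weights of the heavy loops of length $n$. There are at most $e^{nh}/K$ such loops.
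By Proposition~\ref{p.upper}, the sum of all weights is at most
$\sum_{k\ge1}3^{-k}+\frac13<1$. If $\theta$ is the total mass in the statement,
Lemma~\ref{l.entropy} gives
$$
nh\,\nu(Y)\le(nh+\log3)\,\nu(Y)-\theta\log K.
$$
Hence $\theta\log K\le\log3$.
\end{proof}

\subsection{Proof of Theorem \ref{t.splice}}

Let $\ell$ be the length of $w$. By Corollary~\ref{c.relation}, there is a branch
$w'$ from $\Psi_2$ to $\Psi_1$, say of length $\ell'$. Put
$c=\frac12\min_i\nu_i(\Lambda_i)^2$, and fix $K$ with $\log3/\log K\le c/2$.

Suppose that $\omega_w$ is singular with respect to $\nu_1+\nu_2$. Let $J\geq1$ be
any integer, and let $\ve=c^2/(48J)$. We will obtain a bound on $J$, which is absurd.

\defn{Step 1} A function that detects the junction.

\medskip
By singularity and the regularity of finite Borel measures, there is a Lipschitz
function $\vf:X\to[0,1]$ with
$$
\int(1-\vf)\,d\omega_w<\ve\qquad\text{and}\qquad\int\vf\,d(\nu_1+\nu_2)<\ve.
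$$
Choose an integer $L$ so large that, for every splice $z=[x,y]$:
\begin{enumerate}[(a)]
\item $\vf(T^tz)\le\vf(T^tx)+\ve$ for $t\le-L$, and
$\vf(T^tz)\le\vf(T^{t-\ell}y)+\ve$ for $t\ge L$.
\item If $z'\in X$ follows the chain defining $z$ from time $-L$ to time $\ell+L$,
then $|\vf(z)-\vf(z')|<\frac13$.
\end{enumerate}
This is possible by \eqref{e.splice} and Lemma~\ref{l.chain}(2), since $M$ has finite
diameter. From (a) and the invariance of $\nu_1$ and $\nu_2$, we get
\begin{equation}\label{e.away}
\int\vf\circ T^t\,d\omega_w<2\ve\qquad\text{for all }|t|\ge L.
\end{equation}

\defn{Step 2} Choice of $J$ positions for the junction.

\medskip
The Ces\`aro averages of $\nu_i(\Lambda_i\cap T^{-k}\Lambda_i)$ tend to
$\nu_i(\Lambda_i)^2\ge2c$. So the set
$$
\mathcal N_i=\{k\ge L:\nu_i(\Lambda_i\cap T^{-k}\Lambda_i)\ge c\}
$$
has lower density at least $c$. For large $N$, there are at least $c^2N^2/2$ pairs in
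$\mathcal N_1\times\mathcal N_2$ with both entries at most $N$. At least $c^2N/4$ of
them have the same sum. Taking $N$ large, we find $n$ and pairs
$(k_j,m_j)\in\mathcal N_1\times\mathcal N_2$, $1\le j\le J$, with
$$
k_j+m_j=n,\qquad|k_i-k_j|\ge L\quad\text{for }i\ne j.
$$

\defn{Step 3} Each position gives many loops.

\medskip
Let $Z_j$ be the set of pairs
$(x,y)\in(\Lambda_1\cap T^{k_j}\Lambda_1)\times(\Lambda_2\cap T^{-m_j}\Lambda_2)$
such that the loops $w^{k_j}(T^{-k_j}x)$ and $w^{m_j}(y)$ are light, for $\nu_1$ and
$\nu_2$ respectively, and
\begin{equation}\label{e.detect}
\vf([x,y])>\tfrac23,\qquad\vf\big(T^{k_i-k_j}[x,y]\big)<\tfrac13\quad
\text{for all }i\ne j.
\end{equation}
By Proposition~\ref{p.heavy}, the pairs with two light loops have measure at least
$(c/2)^2$. By the choice of $\vf$, \eqref{e.away} and Markov's inequality,
\eqref{e.detect} fails on a set of measure at most $3\ve+6(J-1)\ve\le c^2/8$. So
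$(\nu_1\times\nu_2)(Z_j)\ge c^2/8$.

To $(x,y)\in Z_j$ associate
$$
W_j(x,y)=w^{k_j}(T^{-k_j}x)\cdot w\cdot w^{m_j}(y)\cdot w',
$$
a loop at $\Psi_1$ of length $n+\ell+\ell'$. For fixed $j$, this loop determines its
two light factors, by the cancellation rule. So each value of $W_j$ is taken on a set
of measure at most $Ke^{-k_jh}\cdot Ke^{-m_jh}=K^2e^{-nh}$. Therefore
$$
\#W_j(Z_j)\ge\frac{c^2}{8K^2}\,e^{nh}.
$$

\defn{Step 4} Different positions give different loops.

\medskip
Suppose that $W_i(x,y)=W_j(x',y')$, where $i\ne j$, $(x,y)\in Z_i$ and
$(x',y')\in Z_j$. Put $z=[x,y]$ and $z'=T^{k_i-k_j}[x',y']$. Cancelling $w'$, we see
that the segment of $z'$ from time $-k_i$ to time $\ell+m_i$ belongs to
$w^{k_i}(T^{-k_i}x)\cdot w\cdot w^{m_i}(y)$. Since $k_i,m_i\ge L$, property (b) gives
$|\vf(z)-\vf(z')|<\frac13$. But \eqref{e.detect} gives $\vf(z)>\frac23$ and
$\vf(z')<\frac13$. So the sets $W_j(Z_j)$ are pairwise disjoint.

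\medskip
By Steps 3 and 4 and Proposition~\ref{p.upper},
$$
J\,\frac{c^2}{8K^2}\,e^{nh}\le e^{(n+\ell+\ell')h}.
$$
Thus $J\le8K^2c^{-2}e^{(\ell+\ell')h}$. The right side does not depend on $J$, and
this contradiction proves the theorem.\qed

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

\subsection{Uniqueness}

Suppose that $\nu_1\ne\nu_2$ in $\cH$ both have entropy $h$. Take a bounded Lipschitz
function $\psi$ on $X$ with $\int\psi\,d\nu_1\ne\int\psi\,d\nu_2$. By
Corollary~\ref{c.relation}, there is a branch $w$ from $\Psi_1$ to $\Psi_2$. By
\eqref{e.splice}, at $\omega_w$--almost every point the backward Birkhoff averages of
$\psi$ tend to $\int\psi\,d\nu_1$, and the forward ones tend to $\int\psi\,d\nu_2$.
The set of such points is null for every invariant probability measure. This
contradicts Theorem~\ref{t.splice} and proves part (1).

\begin{remark}
Nothing changes if non-ergodic measures are allowed. Suppose that an adapted measure
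has entropy $h$ and that almost all its ergodic components lie in $\cH$. Integrating
Corollary~\ref{c.finite} gives $h<\infty$. So almost every component has entropy $h$,
and the measure is ergodic by part (1).
\end{remark}

In the rest of this section, $\nu\in\cH$ has entropy $h$ and base $(\Psi,\Lambda)$.

\subsection{The support}

Let $\cO$ be homoclinically related to $\mu$, with base $(\Psi_\cO,\Lambda_\cO)$, and
let $o\in\Lambda_\cO$. By Corollary~\ref{c.relation}, there are branches $w'$ from
$\Psi_\cO$ to $\Psi$ and $w''$ from $\Psi$ to $\Psi_\cO$.

Let $x$ be typical for $\nu$, and take $m,n\geq1$ with $T^{-m}x,T^nx\in\Lambda$. By
\eqref{e.transverse}, the splice $[o,o]$ through $w'\cdot w^{m+n}(T^{-m}x)\cdot w''$
lies in $\HC(\cO)$, and so do its shifts. One of these shifts follows the chain of
$x$ from time $-m$ to time $n$. By Lemma~\ref{l.chain}(2), it tends to $x$ as
$m,n\to\infty$. So the closed set $\HC(\cO)$ has full measure, and
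$\supp\nu\subset\HC(\cO)$.

Conversely, let $z\in\V^u(x)\pitchfork\V^s(y)$ with $x,y\in\cO$, and let $U$ be an
open neighborhood of $z$. Lemma~\ref{l.inclination} gives $m,n$ and a loop $w_z$ at
$\Psi_\cO$ such that every $z'\in X$ with $(z'_{-m},\dots,z'_n)\in w_z$ lies in $U$.
For the loop $w=w''\cdot w_z\cdot w'$ at $\Psi$, the measure $\omega_w$ is therefore
carried by $T^{-t}U$, where $t$ is $m$ plus the length of $w''$. By
Theorem~\ref{t.splice}, $\nu(U)=\nu(T^{-t}U)>0$. So $z\in\supp\nu$, and taking the
closure proves part (2).

\subsection{The Bernoulli property}

Let $\mathcal A$ be a finite set and $\sigma$ the shift on $\mathcal A^\Z$. Let
$\mathcal F_N$ be the sigma-algebra generated by the coordinates $|i|\ge N$, and let
$\cT=\bigcap_N\mathcal F_N$ be the \emph{double tail}. For a probability measure $P$
on $\mathcal A^\Z$, let $P^-$ and $P^+$ be its marginals on the coordinates $i<0$ and
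$i\ge0$. If $P$ is invariant, its past and future tail sigma-algebras agree modulo
$P$, both being the Pinsker sigma-algebra \cite{RS61}. We call this the
\emph{one-sided tail}. The one-point system counts as a Bernoulli shift.

The next lemma is a case of a theorem of Berbee \cite{Ber86}. A short proof is in
Appendix~\ref{s.appendix}.

\begin{lemma}\label{l.berbee}
Let $P$ be an ergodic invariant probability measure on $\mathcal A^\Z$. Suppose that
some measure $\kappa$ of total mass $\delta>0$ satisfies $\kappa\le P$ and
$\kappa\le P^-\times P^+$ on $\cT$. Then the one-sided tail consists of
$q\le1/\delta$ atoms, cyclically permuted by $\sigma$, and $\sigma^q$ is Bernoulli on
each of them.
\end{lemma}

Fix a loop $w$ at $\Psi$, say of length $\ell$, and let $\lambda$ be as in
\eqref{e.splice}. By Theorem~\ref{t.splice}, there is a measure $\kappa$ on $X$, of
total mass $\delta>0$, with $\kappa\le\nu$ and $\kappa\le\omega_w$.

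For each $p\in M$, the sum
$$
\sum_{i\ge0}\nu\big\{x:|d(x_0,p)-t|\le2\lambda^i\big\}
$$
is finite for Lebesgue almost every $t>0$, because its integral in $t$ is at most
$\sum_i4\lambda^i$. Choose a countable basis of $M$ made of balls $B(p,t)$ for which
this sum is finite. Let $\mathcal A_k$ be the partition generated by the first $k$
balls. Let $\xi_k:X\to\mathcal A_k^\Z$ send an orbit to its itinerary, and let
$P=(\xi_k)_*\nu$.

Given $(x,y)$, form the sequence whose $i$--th term is $\xi_k(x)_i$ for $i<0$ and
$\xi_k(y)_{i-\ell}$ for $i\ge0$. Under $\nu\times\nu$ its law is $P^-\times P^+$. By
\eqref{e.splice} and the Borel--Cantelli lemma, for almost every
$(x,y)\in\Lambda\times\Lambda$ it differs from $\xi_k([x,y])$ in only finitely many
places. Events in $\cT$ are unaffected by such changes, so
$$
(\xi_k)_*\kappa\le(\xi_k)_*\omega_w\le P^-\times P^+\qquad\text{on }\cT.
$$
Also $(\xi_k)_*\kappa\le P$. Thus Lemma~\ref{l.berbee} applies for every $k$, with
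the same $\delta$.

Pulled back to $X$, the one-sided tails increase with $k$ and have at most $1/\delta$
atoms. For large $k$ they therefore have the same atoms
$X_0,TX_0,\dots,T^{q-1}X_0$. On $X_0$, the maps $\xi_k$ define an increasing sequence
of Bernoulli factors of $T^q$, which together generate the Borel sigma-algebra. We
now use two theorems of Ornstein \cite{Orn74}: a system generated by an increasing
sequence of Bernoulli factors is Bernoulli, and Bernoulli shifts of equal entropy are
isomorphic. They give an isomorphism $\Theta$ from $T^q|_{X_0}$ to $S^q$, where $S$
is a Bernoulli shift of entropy $h$. As in \cite{ASS72}, the map
$$
T^ix\longmapsto(S^i\Theta(x),\,i),\qquad x\in X_0,\quad0\le i<q,
$$
is then an isomorphism from $(T,\nu)$ to the product of $S$ and the rotation of
$\Z/q\Z$. This proves part (3) and completes the proof of
Theorem~\ref{t.main}.\qed

\appendix

\section{Berbee's criterion}\label{s.appendix}

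\begin{proof}[Proof of Lemma \ref{l.berbee}]
Write $Q=P^-\times P^+$. Let $\{E_i\}$ be a finite partition in the one-sided tail.
Choose versions $E_i^-$ and $E_i^+$ of $E_i$ in the past tail and in the future tail,
and put $D_i=E_i^-\cap E_i^+\in\cT$. The union of the $D_i$ carries $P$, so it
carries $\kappa$. Hence
$$
\delta\le\sum_iQ(D_i)=\sum_iP(E_i)^2\le\max_iP(E_i).
$$
It follows that the one-sided tail has an atom. By ergodicity, it consists of
finitely many atoms, say $q$, permuted cyclically. Take these atoms as the $E_i$.
Then $q\le1/\delta$, and $\kappa(D)>0$ for some $D=D_i$.

Let $P_0=P(\,\cdot\,|D)$ and $Q_0=Q(\,\cdot\,|D)=P_0^-\times P_0^+$. Both factors of
$Q_0$ have trivial tails. So, for bounded functions $\psi^-$ of the past and $\psi^+$
of the future,
$$
\mathbb E_{Q_0}[\psi^-\psi^+\,|\,\mathcal F_N]
=\mathbb E_{Q_0}[\psi^-\,|\,\mathcal F_N]\cdot\mathbb E_{Q_0}[\psi^+\,|\,\mathcal F_N]
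$$
tends to a constant. Thus $Q_0$ is trivial on $\cT$. Since $\kappa|_D\le Q_0$ on
$\cT$, the measure $\kappa|_D$ is a positive multiple of $Q_0$ there. Since
$\kappa|_D\le P_0$, we get $Q_0\ll P_0$ on $\cT$.

The set $E\subset D$ on which the corresponding density is positive is an atom of
$(\cT,P)$. The shift permutes the atoms of $(\cT,P)$ and preserves their measure, so
$E$ is invariant under a power of $\sigma$. By the ergodic theorem, $E$ belongs to
the one-sided tail, and so $E=D$ modulo $P$. Hence $P_0$ is also trivial on $\cT$,
and $Q_0\ll P_0$ forces $Q_0=P_0$ on $\cT$.

Apply the reverse martingale theorem to the densities of $P_0$ and $Q_0$ with respect
to $P_0+Q_0$. It gives
$$
\lim_{N\to\infty}\ \sup_{A\in\mathcal F_N}\big|P_0(A)-(P_0^-\times P_0^+)(A)\big|=0.
$$
This says that the partition into words of length $q$ is a weak Bernoulli generator
for $(\sigma^q,P_0)$. By the theorem of Friedman and Ornstein \cite{FO70}, a system
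with a finite weak Bernoulli generator is Bernoulli. The restrictions of $\sigma^q$
to the other atoms are isomorphic to this one by powers of $\sigma$.
\end{proof}

\end{document}
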